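\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the $P(t)$-adic Littlewood conjecture\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $P(t)$-adic Littlewood conjecture is false in odd characteristic and open over finite fields of characteristic two.
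We prove that, over every field of characteristic two, it fails once two arbitrarily thin ranges of denominators are removed.
For each $\eps>0$ we construct an algebraic Laurent series whose Littlewood product is bounded away from zero on all $Q(t)$ whose $P(t)$-part has degree between $\eps\deg Q(t)$ and $(1-\eps)\deg Q(t)$.
\end{abstract}

\section{Introduction}

Littlewood's conjecture predicts that $\inf_{q\geqslant 1} q\cdot\lVert q\alpha\rVert\cdot\lVert q\beta\rVert=0$ for all real $\alpha$ and $\beta$, where $\lVert\cdot\rVert$ is the distance to $\Z$.
In 2004, de Mathan and Teuli\'e \cite{dMT} proposed to replace $\lVert q\beta\rVert$ by the $p$-adic absolute value of $q$, and they asked the same question over function fields.

\begin{conjecture}[the $P(t)$-adic Littlewood conjecture \cite{dMT}]\label{conj}
Let $\K$ be a field and let $P(t)\in\K[t]$ be irreducible. Every $\Gamma(t)\in\K(\!(t^{-1})\!)$ satisfies
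\[
\inf_{Q(t)\in\K[t]\setminus\{0\}} |Q(t)|\cdot|Q(t)|_{P(t)}\cdot|\langle Q(t)\Gamma(t)\rangle|=0 .
\]
\end{conjecture}

Here $|\Gamma|=2^{\deg\Gamma}$, the fractional part $\langle\Gamma\rangle$ is the sum of the terms of $\Gamma$ of negative degree, and $|Q|_P=|P|^{-v_P(Q)}$, where $v_P(Q)$ is the multiplicity of $P$ in $Q$.

The conjecture is false over infinite fields \cite{dMT}.
The first counterexample over a finite field was found by Adiceam, Nesharim and Lunnon \cite{ANL}, in characteristic $3$, and Robertson \cite{Rob} showed that a counterexample for $P(t)=t$ yields one for every $P(t)$.
Garrett and Robertson \cite{GR} treated the characteristics $5$, $7$ and $11$, and Adiceam and Badziahin \cite{AB} those congruent to $3$ modulo $4$.
Lai and Sprang \cite{LS} then settled all odd characteristics, and Badziahin, Pavlenkov and Zorin \cite{BPZ} extended their construction to an uncountable family.
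The argument of Lai and Sprang is a descent along $t\mapsto t^2$ which needs a non-square in the ground field.
A finite field of characteristic two has none, and this is the only case in which Conjecture \ref{conj} is still open; see \cite{BPZ,Hof}.

In this paper we treat characteristic two for all denominators outside two arbitrarily thin ranges. For a non-constant polynomial $Q$, let
\[
w_P(Q)=\frac{v_P(Q)\deg P}{\deg Q}\in[0,1],\qquad\text{so that}\quad |Q|_P=|Q|^{-w_P(Q)}.
\]
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $0<\eps<1/2$. There exist an integer $\rho$ and a series $\Lambda(t)\in\F_2(\!(t^{-1})\!)$, algebraic over $\F_2(t)$, with the following property.
For every field $\K$ of characteristic two and every irreducible $P(t)\in\K[t]$,
\[
\inf_{\substack{Q(t)\in\K[t]\setminus\K\\ \eps\leqslant w_P(Q)\leqslant 1-\eps}} |Q(t)|\cdot|Q(t)|_{P(t)}\cdot|\langle Q(t)\cdot\Lambda(P(t))\rangle|\geqslant 2^{-\rho\deg P(t)}.
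\]
\end{theorem}

Over a larger finite field one can take $\rho=1$. For $P(t)=t$ this gives the constant $1/2$ of Dirichlet's theorem.

\begin{theorem}\label{thm:sharp}
Let $0<\eps<1/2$, and let $\F$ be a finite field of characteristic two with at least $100\eps^{-2}$ elements.
There is a series $\Lambda(t)\in\F(\!(t^{-1})\!)$, algebraic over $\F(t)$, for which the inequality of Theorem \textup{\ref{thm:main}} holds with $\rho=1$, for every field $\K\supseteq\F$ and every irreducible $P(t)\in\K[t]$.
\end{theorem}

\begin{remark}
These theorems fall short of disproving Conjecture \ref{conj}.
The series depends on $\eps$, and nothing is claimed when $w_P(Q)<\eps$ or $w_P(Q)>1-\eps$.
They do show that a proof of the conjecture in characteristic two would have to use denominators with $w_P(Q)$ arbitrarily close to $0$ or to $1$.
The parameter $w_P(Q)$ plays the role of the weight in the mixed Schmidt problem of Badziahin, Levesley and Velani \cite{BLV}. Here a single constant serves a whole interval of weights.
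\end{remark}

As in \cite{LS}, our series come from functional equations. They have the form
\begin{equation}\label{eq:functional}
\Lambda_j(t)=\Lambda_{j+1}(t^2)+\frac{1}{t+1}+\gamma_j(t^{-1}),\qquad j\in\Z/r\Z,
\end{equation}
where the $\gamma_j$ are polynomials.
Non-squares are replaced by a special feature of characteristic two: the operation $\Lambda(t)\mapsto\Lambda(t^2)+1/(t+1)$ acts on certain ratios of Hankel determinants through the finite group $\mathrm{PGL}_2(\F_2)$, so a ratio outside $\mathbb{P}^1(\F_2)$ never degenerates.
The polynomials $\gamma_j$ create such ratios at every scale, without disturbing those created at larger scales.
This gives Theorem \ref{thm:sharp}.
To reach $\F_2$, we carry out the construction over $\F_2(s)$ and then identify the two variables with powers of one another. This step is possible because the ratios take only finitely many values.

The paper is organized as follows.
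Section \ref{sec:2} reduces both theorems to a key property of Hankel determinants (Proposition \ref{prop:key}) and a specialization result (Proposition \ref{prop:spec}).
These are proved in Sections \ref{sec:3} and \ref{sec:4}.

\section{Reduction to a key property}\label{sec:2}

Fix $0<\eps<1/2$. Call a pair of integers $(m,n)$ \emph{balanced} if
\[
m\geqslant1,\qquad n\geqslant 0,\qquad \eps m-1\leqslant n\leqslant m/\eps .
\]
The first lemma combines Robertson's substitution \cite{Rob} with the change of ground field used in \cite{AB,LS}.
We give the proof because we have to keep track of $w_P(Q)$.

\begin{lemma}\label{lem:transfer}
Let $\F\subseteq\K$ be fields and $\Lambda\in\F(\!(t^{-1})\!)$. Suppose that
\begin{equation}\label{eq:goal}
|A|\cdot|\langle A\,t^m\Lambda\rangle|\geqslant 2^{-\rho}
\quad\text{whenever $A\in\F[t]\setminus\{0\}$ and $(m,\deg A)$ is balanced.}
\end{equation}
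Then the inequality of Theorem \textup{\ref{thm:main}} holds for every irreducible $P\in\K[t]$.
\end{lemma}

\begin{proof}
Write a nonzero $A\in\K[t]$ as $\sum_j e_jA_j$, where $A_j\in\F[t]$ and the $e_j\in\K$ are linearly independent over $\F$.
Then $|A|=\max_j|A_j|$ and $|\langle At^m\Lambda\rangle|=\max_j|\langle A_jt^m\Lambda\rangle|$. Hence \eqref{eq:goal} holds for $A\in\K[t]\setminus\{0\}$ as well.

Let $d=\deg P$ and $Q=P^mQ_0$, with $m=v_P(Q)$ and $\eps\leqslant w_P(Q)\leqslant1-\eps$. Then $m\geqslant 1$ and $\eps md\leqslant\deg Q_0\leqslant md/\eps$.
Write $Q_0=\sum_{i=0}^{d-1}t^iA_i(P)$ with $A_i\in\K[t]$, and put $R_i=\langle A_it^m\Lambda\rangle$.
Then $\langle Q\Lambda(P)\rangle=\sum_i t^iR_i(P)$.
In each of these two sums the nonzero terms have distinct degrees modulo $d$.
Choose $i$ with $\deg Q_0=i+d\deg A_i$. The pair $(m,\deg A_i)$ is balanced, and
\[
|Q|\cdot|Q|_P\cdot|\langle Q\Lambda(P)\rangle|=|Q_0|\cdot|\langle Q\Lambda(P)\rangle|\geqslant(|A_i|\cdot|R_i|)^d\geqslant2^{-\rho d}.\qedhere
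\]
\end{proof}

As in \cite{ANL}, we study \eqref{eq:goal} through Hankel determinants.
Let $(c_n)$ be a sequence in a field $k$ of characteristic two. For integers $a\leqslant b$, put
\[
\tau(a,b)=
\begin{cases}
\det\,(c_{a+1+i+j})_{0\leqslant i,j<n} & \text{if } b-a=2n,\\
\det\,(c_{a+1+i+j}+c_{a+2+i+j})_{0\leqslant i,j<n} & \text{if } b-a=2n+1.
\end{cases}
\]
Thus $\tau(a,a)=\tau(a,a+1)=1$, and $\tau(a,b)$ depends only on $c_{a+1},\dots,c_{b-1}$.
The point $(a,b)$ is called \emph{even} or \emph{odd} according to the parity of $b-a$.

For $a<b$, the \emph{cell} $[a,b]$ is the unit square with corners $(a,b)$, $(a+1,b)$, $(a,b+1)$ and $(a+1,b+1)$.
Let $E_0[a,b]$ be the product of the values of $\tau$ at its two even corners, and $E_1[a,b]$ the product at its two odd corners. These depend only on $c_{a+1},\dots,c_b$.
The cell is \emph{good} if $E_0$, $E_1$ and $E_0+E_1$ are all nonzero. Its \emph{ratio} is then
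\[
x=E_1/E_0\in k\setminus\{0,1\}.
\]
Finally, set
\[
M=\lceil 4/\eps\rceil,\qquad N=M(2M+1),\qquad \cC=\{(a,b)\in\mathbb{R}^2 : a>0,\ (1+1/M)a\leqslant b\leqslant Ma\}.
\]

\begin{proposition}[The key property]\label{prop:key}
Let $k$ be a field of characteristic two, and let $V\subseteq k$ be a finite additive subgroup with $1\in V$ and $\#V>2N$.
There is a sequence $(c_n)_{n\geqslant1}$ in $V$ such that:
\begin{itemize}
\item[\textup{(i)}] all cells $[a,b]$ with $(a,b)\in\cC$ are good, and their ratios take only finitely many values;
\item[\textup{(ii)}] for each additive map $\phi\colon V\to\F_2$, the series $\sum_n\phi(c_n)t^{-n}$ is algebraic over $\F_2(t)$.
\end{itemize}
\end{proposition}

\begin{proposition}[Specialization]\label{prop:spec}
Let $(c_n(s))_{n\geqslant1}$ be a sequence of polynomials of bounded degree in $\F_2[s]$ which satisfies \textup{(i)} over $k=\F_2(s)$.
There are positive integers $L$ and $\rho$ such that
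\[
\Lambda(t)=\sum_{n\geqslant1}c_n(t)\,t^{-Ln}
\]
satisfies \eqref{eq:goal} with $\F=\F_2$.
\end{proposition}

\begin{proof}[Proof of Theorems \textup{\ref{thm:main}} and \textup{\ref{thm:sharp}} assuming Propositions \textup{\ref{prop:key}} and \textup{\ref{prop:spec}}]
We start with Theorem \ref{thm:sharp}. Since $M\leqslant 4.5/\eps$, we have $2N<100\eps^{-2}$.
Apply Proposition \ref{prop:key} with $V=k=\F$, and let $\Lambda=\sum_n c_nt^{-n}$.
Let $A=\sum_{j=0}^nA_jt^j$ have degree $n$, with $(m,n)$ balanced.
Then $(m,m+2n+2)\in\cC$, so $\tau(m,m+2n+2)\neq0$.
The coefficient of $t^{-i}$ in $At^m\Lambda$ is $\sum_jA_jc_{m+i+j}$, and therefore it cannot vanish for all $1\leqslant i\leqslant n+1$.
This is \eqref{eq:goal} with $\rho=1$.

For Theorem \ref{thm:main}, apply Proposition \ref{prop:key} with $k=\F_2(s)$ and with $V$ the set of polynomials of degree less than $D$, where $2^D>2N$.
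Proposition \ref{prop:spec} gives a series $\Lambda$ satisfying \eqref{eq:goal}.

In both cases Lemma \ref{lem:transfer} gives the required inequality.
Expanding the $c_n$ in an $\F_2$-basis of $V$ and using (ii), we see that $\Lambda$ is algebraic.
\end{proof}

\section{Proof of the key property}\label{sec:3}

The \emph{double} of a sequence $(c_n)$ is the sequence
\[
c'_{2n}=c_n+1,\qquad c'_{2n+1}=1 .
\]
We write $\tau'$ for its determinants.
They can be computed by separating even and odd indices, a method used by Allouche, Peyri\`ere, Wen and Wen \cite{APWW} for the Thue--Morse sequence.

\begin{lemma}\label{lem:double}
Whenever the right-hand sides are defined, we have
\begin{align*}
\tau'(2a,2b)&=\tau(a,b)^2, & \tau'(2a,2b+1)&=\tau(a,b)\,\tau(a,b+1),\\
\tau'(2a+1,2b)&=\tau(a,b)\,\tau(a+1,b), & \tau'(2a+1,2b+1)&=E_0[a,b]+E_1[a,b].
\end{align*}
Consequently, if $[a,b]$ is good with ratio $x$, then the four cells $[2a+i,2b+j]$, $i,j\in\{0,1\}$, are good for the double, and each has ratio $x/(1+x)$ or $1/(1+x)$.
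\end{lemma}

\begin{proof}
Let $\cP_n$ be the space of polynomials of degree less than $n$, and let $\cL$ be the linear form with $\cL(S^n)=c_n$.
Then $\tau(a,a+2n)$ and $\tau(a,a+2n+1)$ are the determinants on $\cP_n$ of the bilinear forms $\cL(S^{a+1}FG)$ and $\cL(S^{a+1}(1+S)FG)$.
Put $S=T^2$ and extend $\cL$ by zero on the odd powers of $T$. The linear form attached to the double is then $H(T)\mapsto\cL(H)+H(1)$.
Let $n=b-a$. The case $n=0$ is trivial, so we assume $n\geqslant1$.

The number $\tau'(2a,2b+1)$ is the determinant of $\cL(T^{2a+1}(1+T)FG)$ on $\cP_n$.
Write $F=F_0(S)+(1+T)F_1(S)$ and $G=G_0(S)+TG_1(S)$, with $F_0,G_0\in\cP_{\lceil n/2\rceil}$ and $F_1,G_1\in\cP_{\lfloor n/2\rfloor}$. These changes of basis have determinant $1$.
As $(1+T)^2=1+S$, the form becomes
\[
\cL\bigl(S^{a+1}(F_0G_0+F_0G_1+(1+S)F_1G_1)\bigr).
\]
It is block triangular, with determinant
\[
\tau(a,a+2\lceil n/2\rceil)\,\tau(a,a+2\lfloor n/2\rfloor+1)=\tau(a,b)\,\tau(a,b+1).
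\]
The formula for $\tau'(2a+1,2b)$ follows by symmetry, since $\tau(a,b)$ is unchanged when the word $c_{a+1}\dots c_{b-1}$ is reversed, and doubling commutes with reversal.

For $\delta\in\{0,1\}$, the number $\tau'(2a+\delta,2b+\delta)$ is the determinant of $\cL(T^{2a+\delta+1}FG)+F(1)G(1)$ on $\cP_n$.
In the basis consisting of $1$ and the $(1+T)T^i$, the second summand affects only one diagonal entry. Hence
\[
\tau'(2a+\delta,2b+\delta)=\det{}_{\cP_n}\,\cL(T^{2a+\delta+1}FG)+\det{}_{\cP_{n-1}}\,\cL(T^{2a+\delta+1}(1+S)FG).
\]
Split $F$ and $G$ into even and odd parts.
If $\delta=0$, both forms pair even parts with odd parts only. The determinant of odd size vanishes, and the one of even size equals $\tau(a,b)^2$.
If $\delta=1$, both forms are block diagonal, and their determinants are
\begin{align*}
\tau(a,a+2\lceil \tfrac n2\rceil)\,\tau(a+1,a+1+2\lfloor \tfrac n2\rfloor)&=E_0[a,b],\\
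\tau(a,a+1+2\lceil \tfrac{n-1}2\rceil)\,\tau(a+1,a+2+2\lfloor \tfrac{n-1}2\rfloor)&=E_1[a,b].
\end{align*}
This proves the four formulas.

Let $z$ be a corner of $[a,b]$, and let $z_1,z_2$ be the two corners next to it.
The new cell with corner $2z$ has the values $\tau(z)^2$ and $E_0+E_1$ at its even corners, and $\tau(z)\tau(z_1)$ and $\tau(z)\tau(z_2)$ at its odd corners.
These are nonzero, and the ratio is $\tau(z_1)\tau(z_2)/(E_0+E_1)$. This equals $x/(1+x)$ or $1/(1+x)$, and neither is $1$.
\end{proof}

The next lemma allows us to extend a word to the left.

\begin{lemma}\label{lem:prepend}
Let $0\leqslant a<N$. Suppose that $c_{a+2},\dots,c_N$ are given and that the cells $[a+1,b]$ with $a+1<b\leqslant N$ are good.
Then, for all but at most $2N$ values of $c_{a+1}$, the cells $[a,b]$ with $a<b\leqslant N$ are good.
\end{lemma}

\begin{proof}
The numbers $\tau(a+1,b)$ and $\tau(a+2,b)$ with $b\leqslant N+1$ are nonzero, and $\tau(a,a+1)=1$.
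For $a+2\leqslant b\leqslant N+1$, the determinant $\tau(a,b)$ is an affine function of $c_{a+1}$ with slope $\tau(a+2,b)\neq0$.
Therefore
\[
(E_0+E_1)[a,b]=\tau(a,b)\,\tau(a+1,b+1)+\tau(a,b+1)\,\tau(a+1,b)
\]
is also affine in $c_{a+1}$. Its slope is $1$ if $b=a+1$, and $(E_0+E_1)[a+1,b]\neq0$ if $a+1<b\leqslant N$.
So we need only avoid the zeros of at most $2N$ non-constant affine functions.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:key}}]
Call a word $(c_1,\dots,c_N)\in V^N$ \emph{admissible} if the cells $[a,b]$ with $0\leqslant a\leqslant 2M$ and $a<b\leqslant N$ are good.
Admissible words exist: choose $c_N,c_{N-1},\dots,c_1$ in turn by Lemma \ref{lem:prepend}.

Given an admissible word, take the first $N$ letters of its double. They lie in $V$.
By Lemma \ref{lem:double}, applied to the cells $[M,\lfloor b/2\rfloor]$, the new cells $[2M+1,b]$ with $2M+1<b\leqslant N$ are good.
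They do not involve the first $2M+1$ letters.
By Lemma \ref{lem:prepend} we can change these letters, from right to left, so that the word becomes admissible.
Fixing one such choice for each word, we get a map $\Phi$ from the finite set of admissible words to itself.
It has a cycle $(c^{(j)})_{j\in\Z/r\Z}$, which we index so that $c^{(j)}=\Phi(c^{(j+1)})$.

Extend these words recursively to infinite sequences, by requiring that $c^{(j)}$ agree with the double of $c^{(j+1)}$ at all indices $n\geqslant2M+2$.
We claim that $c=c^{(0)}$ has the required properties.

The series $\Lambda_j=\sum_nc_n^{(j)}t^{-n}$ satisfy \eqref{eq:functional}.
Applying $\phi$ to their coefficients gives series $f_j\in\F_2(\!(t^{-1})\!)$ with $f_j+f_{j+1}^2\in\F_2(t)$.
Hence $f_0+f_0^{2^r}\in\F_2(t)$, which proves (ii).

Now let $(a,b)\in\cC\cap\Z^2$, and put $a_j=\lfloor a/2^j\rfloor$ and $b_j=\lfloor b/2^j\rfloor$. Let $h\geqslant0$ be minimal with $a_h\leqslant2M$.
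Then $b_h\leqslant Ma/2^h<N$. Moreover $a_h<b_h$. This is clear if $h=0$; if $h\geqslant1$, then $a_h\geqslant M$, so $b-a\geqslant a/M\geqslant2^h$.
Thus $[a_h,b_h]$ is a good cell of the admissible word $c^{(h)}$.

For $j<h$ we have $a_j\geqslant2M+1$, so the cell $[a_j,b_j]$ involves only indices at which $c^{(j)}$ agrees with the double of $c^{(j+1)}$.
Applying Lemma \ref{lem:double} $h$ times, we find that $[a,b]$ is good for $c^{(0)}$.
Its ratio is the image of the ratio of $[a_h,b_h]$ under an element of $\mathrm{PGL}_2(\F_2)$.
There are finitely many admissible words and this group has six elements, so (i) follows.
\end{proof}

\section{Proof of the specialization result}\label{sec:4}

In this section we prove Proposition \ref{prop:spec}. Let $k=\F_2(s)$ and $\Theta=\sum_nc_nT^{-n}\in k(\!(T^{-1})\!)$.
We shall show that the Pad\'e approximants of $T^a\Theta$ remain good approximants after the substitution $s=t$, $T=t^L$.

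Two odd points are \emph{adjacent} if they are corners of the same cell. Distances are taken in the maximum norm.
Any two odd points are joined by a chain of adjacent odd points which stays within distance $2$ of the segment between them, and whose length is their distance.

Fix $u\in\mathbb{R}^2$ such that the ball of radius $20$ about $u$ lies in $\cC$, and put $\cD_i=iu+\cC$.
These sets are convex, and the $20$-neighbourhood of $\cD_{i+1}$ lies in $\cD_i$.
All points and cells used below are within distance $10$ of $\cD_1$. So all values of $\tau$ that occur are nonzero, and all cells are good.
The phrase ``finitely many values'' refers to a finite set which does not depend on the point or cell.

\subsection*{The approximants}

For an odd point $z=(a,b)$ with $b=a+2n+1$, define
\[
q_z=\frac1{\tau(z)}\det\begin{pmatrix}
c_{a+1}&c_{a+2}&\cdots&c_{a+n+1}\\
\vdots&\vdots&&\vdots\\
c_{a+n}&c_{a+n+1}&\cdots&c_{a+2n}\\
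1&T&\cdots&T^n
\end{pmatrix}.
\]
Write $T^aq_z\Theta=p_z+r_z$ with $p_z\in k[T]$ and $\deg_Tr_z<0$, and let $v_z$ be the column vector with entries $T^aq_z$ and $p_z$.
Adding neighbouring columns shows that $q_z(1)=1$.
For $i\geqslant 0$, the coefficient of $T^{-i}$ in $T^aq_z\Theta$ is obtained by replacing the last row by $(c_{a+i},\dots,c_{a+i+n})$. It vanishes for $1\leqslant i\leqslant n$. Hence
\begin{equation}\label{eq:four}
\begin{aligned}
q_z&=\lambda_1(z)\,T^n\,F_{1,z}(T^{-1}), &\qquad r_z&=\lambda_2(z)\,T^{-n-1}F_{2,z}(T^{-1}),\\
q_z&=\lambda_3(z)\,F_{3,z}(T), & p_z&=\lambda_4(z)\,F_{4,z}(T),
\end{aligned}
\end{equation}
where $F_{i,z}\in1+Xk[\![X]\!]$ and
\[
\lambda_1(z)=\frac{\tau(a,b-1)}{\tau(z)},\quad
\lambda_2(z)=\frac{\tau(a,b+1)}{\tau(z)},\quad
\lambda_3(z)=\frac{\tau(a+1,b)}{\tau(z)},\quad
\lambda_4(z)=\frac{\tau(a-1,b)}{\tau(z)}.
\]

Let $[a,b]$ be a cell with ratio $x$. Let $z$ and $z'$ be its odd corners, with first coordinates $a$ and $a+1$ respectively, and let $G(T)$ be the matrix with columns $v_z$ and $v_{z'}$. Its determinant is
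\[
T^aq_zp_{z'}+T^{a+1}q_{z'}p_z=T^aq_zr_{z'}+T^{a+1}q_{z'}r_z .
\]
The left-hand side is divisible by $T^a$ and the right-hand side has degree at most $a$. Therefore
\begin{equation}\label{eq:det}
\det G(T)=\lambda_3(z)\lambda_4(z')\,T^a=T^a/x .
\end{equation}

The next lemma rests on the classical three-term relations between Pad\'e approximants. The point is that their coefficients are determined by the ratios of the cells.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[\textup{(a)}] If two cells share a side, their matrices satisfy $G'(T)=G(T)J(T)$, where $J\in\mathrm{GL}_2(k[T,T^{-1}])$ takes finitely many values.
\item[\textup{(b)}] Let $z,z'$ be adjacent and $1\leqslant i\leqslant4$. Then $\lambda_i(z')/\lambda_i(z)$ takes finitely many values, and
\[
F_{i,z'}=F_{i,z}+\beta XF_{i,z''},
\]
where $z''$ is an odd point within distance $2$ of $z$, and $\beta\in k$ takes finitely many values.
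\item[\textup{(c)}] The products $\lambda_1(z)\lambda_2(z)$ and $\lambda_3(z)\lambda_4(z)$ take finitely many values.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=(a,b)$ be an even point, with $b=a+2n$.
Consider the $k$-space $W$ of vectors $(T^aq,p)$ with $p,q\in k[T]$, $\deg q\leqslant n$ and $\deg(T^aq\Theta+p)\leqslant-n$.
It has dimension $2$, because $\tau(y)\neq0$. Put
\[
z_1=(a,b-1),\qquad z_2=(a,b+1),\qquad z_3=(a+1,b),\qquad z_4=(a-1,b).
\]
Then $W$ contains $e_1=v_{z_1}$, $e_2=v_{z_2}$, $e_3=v_{z_3}$ and $e_4=Tv_{z_4}$.
Define linear forms on $W$ as follows: $\ell_1$ is the coefficient of $T^n$ in $q$, $\ell_2$ is the coefficient of $T^{-n}$ in $T^aq\Theta$, $\ell_3=q(0)$ and $\ell_4=p(0)$.
By \eqref{eq:four}, we have $\ell_i(e_i)=0$, and $\ell_i(e_j)=\lambda_i(z_j)\neq0$ for $j\neq i$.
In particular, the $e_j$ are pairwise linearly independent.

At $T=1$ the vector $e_j$ becomes $(1,\pi_j)$, where $\pi_j=p_{z_j}(1)$.
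If $z_i$ and $z_j$ are adjacent, \eqref{eq:det} gives $\pi_i+\pi_j=1/x$, where $x$ is the ratio of their cell.
Hence evaluation at $T=1$ is injective on $W$, and the $\pi_j$ are distinct.
All the sums $\pi_i+\pi_j$ take finitely many values, since each is of the form $1/x$ or $1/x+1/x'$.
For distinct $h,i,j$ we obtain
\begin{equation}\label{eq:three}
e_h=\alpha e_j+\alpha'e_i,\qquad \alpha=\frac{\pi_h+\pi_i}{\pi_j+\pi_i},\quad \alpha'=\frac{\pi_h+\pi_j}{\pi_j+\pi_i},
\end{equation}
where $\alpha$ and $\alpha'$ are nonzero and take finitely many values.
Two cells with a common side have a common even corner, so (a) follows.

Let $z,z'$ be adjacent. Seen from the two even corners of their cell, they carry complementary pairs of labels: either $\{1,3\}$ and $\{2,4\}$, or $\{2,3\}$ and $\{1,4\}$.
Given $i$, we can therefore choose $y$ so that $z=z_j$ and $z'=z_h$ with $j,h\neq i$.
Then \eqref{eq:three} and \eqref{eq:four} give
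\[
\lambda_i(z')F_{i,z'}=\alpha\lambda_i(z)F_{i,z}+\alpha'\lambda_i(z_i)\,XF_{i,z_i}.
\]
The constant terms show that $\lambda_i(z')/\lambda_i(z)=\alpha$.
As $z_i$ is adjacent to $z$ or to $z'$, it follows that $\beta=\alpha'\lambda_i(z_i)/\lambda_i(z')$ takes finitely many values too. This proves (b).

For $z'=z+(1,1)$, the definitions give $\lambda_2(z)\lambda_1(z')=\lambda_3(z)\lambda_4(z')=1/x$. So (c) follows from (b).
\end{proof}

\subsection*{The substitution}

The cone
\[
\cC'=\{(a,b)\in\mathbb{R}^2: a>0,\ (1+\eps)a\leqslant b\leqslant 3a/\eps\}
\]
has both of its boundary rays in the interior of $\cC$.
On $k$, let $\lVert f\rVert_i=2^{\deg f}$ for $i=1,2$, and $\lVert f\rVert_i=2^{-v_s(f)}$ for $i=3,4$.
The next lemma controls the substitution at $t=\infty$ and at $t=0$.

\begin{lemma}\label{lem:growth}
There is a constant $C_0$ such that, for all odd $z\in\cC'\cap\cD_1$, all $i$ and all $j\geqslant1$, the coefficient $f_j(z)$ of $X^j$ in $F_{i,z}$ satisfies $\lVert f_j(z)\rVert_i\leqslant2^{C_0j}$.
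\end{lemma}

\begin{proof}
For $z=(a,b)$, all coefficients of $\tau(z)q_z$, $\tau(z)p_z$ and $\tau(z)r_z$ are polynomials in $s$ of degree $O(b)$. Hence
\begin{equation}\label{eq:trivial}
\log_2\lVert f_j(z)\rVert_i\leqslant Cb,
\end{equation}
with $C$ independent of $j$ and $z$.

Let $B_j$ be the supremum of $\log_2\lVert f_j(z)\rVert_i$ over the odd points of $\cD_j$, and put $B_0=0$.
The set $\cD_j$ contains an odd point with coordinates $O(j)$, and we use \eqref{eq:trivial} there.
Join this point by a chain to any other odd point of $\cD_j$.
By Lemma \ref{lem:local}(b), each step changes $f_j$ by $\beta f_{j-1}(z'')$, where $z''\in\cD_{j-1}$ and $f_0=1$.
The ultrametric inequality gives $B_j\leqslant\max(C'j,\,B_{j-1}+C')$ for some constant $C'$. Hence $B_j\leqslant C'j$.

If $z\in\cC'$ does not lie in $\cD_j$, then $b=O(j)$, and \eqref{eq:trivial} suffices.
\end{proof}

A bar will denote the substitution $s=t$, $T=t^L$. It can be applied to $\Theta$ and to each $r_z$, since the coefficients of each of these series have a common denominator and bounded degree. Thus $\overline\Theta=\Lambda$.
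The remaining places of $\F_2(t)$ are handled by a congruence condition on $L$.

\begin{lemma}\label{lem:denominator}
There is an integer $L_0\geqslant1$ with the following property. For every positive multiple $L$ of $L_0$, there is $R\in\F_2[t]$ with $R(0)\neq0$ such that $R\,\overline{v_z}\in\F_2[t,t^{-1}]^2$ for all odd $z\in\cD_1$.
\end{lemma}

\begin{proof}
The elements $p_z(1)\in k$ have a common denominator, because their differences at adjacent points take finitely many values.
By \eqref{eq:det}, the matrices $G(1)$ and $G(1)^{-1}$ of all cells therefore have a common denominator as well.

Put $U(T)=G(T)G(1)^{-1}$. For two cells with a common side, Lemma \ref{lem:local}(a) gives
\[
U'(T)=U(T)\,Y(T),\qquad Y(T)=G(1)\,J(T)J(1)^{-1}\,G(1)^{-1}.
\]
Here $J(T)J(1)^{-1}-I$ is divisible by $T-1$ and takes finitely many values.
So there is a fixed nonzero $R_0\in\F_2[s]$ such that all entries of $Y(T)-I$ lie in
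\[
\frac{T-1}{R_0(s)}\;\F_2[s,T,T^{-1}].
\]
Choose $L_0$ such that $t^{L_0}-1$ is divisible by the part of $R_0(t)$ that is prime to $t$.
If $L_0\mid L$, then every $\overline Y$ has entries in $\F_2[t,t^{-1}]$.
Starting from one fixed cell and moving across sides, we see that the matrices $\overline U$ have a common denominator over $\F_2[t,t^{-1}]$.
The same then holds for the matrices $\overline G=\overline U\cdot\overline{G(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:spec}}]
From now on we label the odd point $z=(a,a+2\nu+1)$ by $\zeta=(a,\nu)\in\Z^2$. Put
\[
\psi(\zeta)=\bigl(v_s(\lambda_3(z))-v_s(\lambda_4(z)),\ \deg\lambda_1(z)-v_s(\lambda_3(z))\bigr).
\]
This function does not depend on $L$, and by Lemma \ref{lem:local}(b) it is Lipschitz on the odd points of $\cD_1$.
Let $L>C_0$ be a multiple of $L_0$, large in terms of $\eps$ and the Lipschitz constant. Set
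\[
(m_z,n_z)=L\zeta+\psi(\zeta).
\]

Let $z\in\cC'\cap\cD_1$ be odd, and define
\[
(Q_z,B_z)=R\,t^{-v_s(\lambda_4(z))}\,\overline{v_z}\in\F_2[t,t^{-1}]^2 .
\]
By Lemma \ref{lem:growth}, the constant term of each $F_{i,z}$ in \eqref{eq:four} still dominates after the substitution, at $t=\infty$ for $i=1,2$ and at $t=0$ for $i=3,4$.
So $B_z$ is a polynomial, and with Lemma \ref{lem:local}(c) we get
\begin{equation}\label{eq:sizes}
v_t(Q_z)=m_z,\qquad \deg Q_z\leqslant m_z+n_z+C_1,\qquad \deg(Q_z\Lambda+B_z)\leqslant-n_z+C_1,
\end{equation}
where $C_1$ is independent of $z$.
By \eqref{eq:det}, the vectors $(Q_z,B_z)$ at two adjacent points are linearly independent over $\F_2(t)$.

We next show that the pairs $(m_z,n_z)$ leave no large gaps.
Fix an integer $H>C_1+10L$. Let $(m,n)$ be balanced, with $m$ large, and put $\omega=(m+H,n+H)$.
For a suitable $\eta=\eta(\eps)>0$, the integer points within distance $2\eta m/L$ of $\omega/L$ correspond to odd points of $\cC'\cap\cD_1$.
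Let $\mathcal B$ be the set of integer points within distance $\eta m/L$ of $\omega/L$.
For $\zeta\in\mathcal B$, let $g(\zeta)$ be an integer point nearest to $(\omega-\psi(\zeta))/L$.

On $\mathcal B$ we have $|\psi|\leqslant C_2m/L$ for large $m$, where $C_2$ depends only on $\eps$ and the Lipschitz constant.
By the choice of $L$, the map $g$ therefore sends $\mathcal B$ to itself, and
\[
|g(\zeta)-g(\zeta')|\leqslant\tfrac12|\zeta-\zeta'|+1 .
\]
Iterating $g$, we find $\zeta\in\mathcal B$ with $|g(\zeta)-\zeta|\leqslant3$, and hence $|L\zeta+\psi(\zeta)-\omega|\leqslant4L$.
Consequently there are two adjacent odd points $z$, both of which satisfy \eqref{eq:sizes} and
\begin{equation}\label{eq:near}
|m_z-m-H|\leqslant10L,\qquad |n_z-n-H|\leqslant10L .
\end{equation}

Now let $A\in\F_2[t]$ have degree $n$, and let $B$ be the polynomial part of $At^m\Lambda$.
For at least one of our two points $z$, the polynomial
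\[
\Delta=At^mB_z+BQ_z=At^m(Q_z\Lambda+B_z)+Q_z\langle At^m\Lambda\rangle
\]
is nonzero. Since $m_z\geqslant m$, it is divisible by $t^m$, so $\deg\Delta\geqslant m$.
By \eqref{eq:sizes} and \eqref{eq:near}, the first term on the right has degree at most $m+n-n_z+C_1<m$.
Hence the second term has degree at least $m$, and
\[
n+\deg\langle At^m\Lambda\rangle\geqslant n+m-\deg Q_z\geqslant-2H-20L-C_1 .
\]
This proves \eqref{eq:goal} for all large $m$.

In particular $\Lambda$ is irrational, as otherwise we could take for $A$ a multiple of its denominator.
So the product in \eqref{eq:goal} is positive for each of the finitely many remaining pairs $(m,A)$, and it suffices to increase $\rho$.
\end{proof}

\end{document}
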